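\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent{\it Proof}\qquad}
\newcommand{\epf}{\hfill$\Box$\bigskip}
\newcommand{\rem}{\noindent{\bf Remark}\qquad}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Replica symmetry breaking on a general ultrametric space:\\
classification of solutions for a general measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saddle points of the replica free energy are classified for monotone replica
matrices on an arbitrary finite tree with an arbitrary measure. Near the phase
transition, explicit non--constant and branch dependent solutions are
constructed, and the Parisi solution is shown to be the only stable limit.
Without truncation, at any temperature and field, every such saddle point of a
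mixed $p$--spin model is proved to be a Parisi matrix or a direct sum of Parisi
matrices.
\end{abstract}

\section{Introduction}

In this paper we solve the replica symmetry breaking (RSB) equations for the
sup--matrices
\begin{equation}\label{sup}
Q_{IJ}=\sqrt{\nu(I)\nu(J)}\,T({\rm sup}(I,J)),\qquad I,J\in\cS_{\min},
\end{equation}
where $\cS$ is a finite tree of balls in an ultrametric space, $\nu$ is an
arbitrary measure and $T$ is a function on the tree. Khrennikov and Kozyrev
\cite{KK3} introduced these matrices and derived their RSB equation for the
truncated free energy of the Sherrington--Kirkpatrick (SK) model. They found the
solution $T={\rm const}$ and left the existence of other solutions open. An
analogue of the Parisi solution was known only for the measure that gives equal
weights to the maximal subballs of each ball \cite{KK1}, \cite{KK2}.

The ansatz (\ref{sup}) grew out of the $p$--adic form of the Parisi matrices
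\cite{ABK}, \cite{PS}. Unlike the Parisi ansatz \cite{MPV}, it lets different
replicas see different hierarchies. This is usually excluded by the hypothesis
of replica equivalence, which says that all rows of $Q$ are permutations of each
other. Under this hypothesis ultrametricity leads to the Parisi form
\cite{P98}, \cite{GG}. Blocks of unequal sizes were used for random energy
models by Derrida and Mottishaw \cite{DM}. The Parisi formula \cite{Tal},
uniqueness of its minimizer \cite{AC}, ultrametricity under the
Ghirlanda--Guerra identities \cite{PanU} and full RSB in the SK model \cite{Lop}
are now theorems. They describe the equilibrium state, and do not determine the
saddle points in the larger class (\ref{sup}).

We obtain three results. First, we find all strictly monotone saddle points of
the truncated model (Theorem \ref{all}). They give exact non--constant solutions
of the equation of \cite{KK3} for every measure, with one free parameter at each
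non--terminal vertex (Theorem \ref{exist}). In general these solutions violate
replica equivalence.

Second, the Parisi function solves that equation in the limit of small steps for
every tree and measure, and it is the only stable limit. The estimate is uniform
in the tree and the measure (Theorem \ref{stable}).

The third and main result needs no truncation. For every Ising mixed $p$--spin
model, at every temperature and field, a monotone saddle point of the form
(\ref{sup}) is a Parisi matrix or, in zero field, a direct sum of Parisi
matrices (Theorem \ref{main}). Thus, up to direct sums, replica equivalence
follows from the saddle point equation and need not be assumed. No stability or
minimality is required. The proof rests on an inverse theorem: the solution of
the Parisi equation at one moment of time determines a piecewise analytic order
parameter (Theorem \ref{inverse}). To our knowledge these statements are new.

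As in any replica computation, the $n\to0$ limit is a prescription that defines
the equations. All statements about the resulting equations are proved.

The material is arranged in the following way.

Section 2 describes the matrices and the $n\to0$ limit.

Section 3 puts the RSB equation of the truncated model in a simple form.

Sections 4 and 5 treat its non--constant solutions and their stability.

Section 6 derives the saddle point equation at arbitrary temperature.

Section 7 contains the inverse theorem, and Section 8 the classification.

Section 9 (the Appendix) lists the known facts on Ruelle cascades that we use.

\section{Replica matrices and the $n\to0$ limit}

Let $\cS$ be a finite tree of balls, ordered by inclusion, in which each
non--minimal ball is the disjoint union of its children. We write $K$ for the
maximal vertex and put $\cS^\circ=\cS\setminus\cS_{\min}$. From now on $I,I'$
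denote minimal vertices. The parent of $J$ is $J^+$, and for $J<B$ the child of
$B$ containing $J$ is $B_J$. Vertices with a single child are allowed, so that a
chain gives the usual Parisi scheme. The measure $\nu$ is positive on all balls,
$\nu(K)=1$, and
$$
\langle f_I\rangle_J=\frac1{\nu(J)}\sum_{I\le J}\nu(I)f_I .
$$

In the $n\to0$ limit of \cite{KK3} each ball $J$ has a weight $\nu(J)$ and a
size $\eta(J)$. These data can be realized by ordinary matrices, as is done for
one level in \cite{DM}. Suppose for a moment that the sizes are positive
integers, $\eta(K)=n$, $\eta(I)=1$, and that the numbers
$$
N(J)=\frac{\eta(J^+)}{\eta(J)}\,\frac{\nu(J)}{\nu(J^+)}
$$
are integers. The $n$ replicas form a block of type $K$. Each block of type $B$
splits into $N(J)$ blocks of type $J$ and size $\eta(J)$, for every child $J$ of
$B$. Put $Q_{aa}=0$, and put $Q_{ab}=T(B)$ if the smallest block containing
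$a\ne b$ has type $B$. For $N\equiv1$ this is (\ref{sup}) with the counting
measure.

A pair of replicas is described by a triple $(B;I,I')$, where $I,I'<B$ are the
types of $a$ and $b$. The case $I=I'$ is included, since the two replicas may
lie in different blocks of the same type. In the Parisi scheme all pairs are of
this kind. The $n\to0$ limit consists in evaluating the formulas obtained for
these matrices at the following values of the parameters.

\begin{definition}{\sl A function $\eta$ on $\cS$ is admissible if
$\eta(K)=0$, $\eta(J)>\eta(J^+)$, and $\eta=1$ on $\cS_{\min}$. A function
$T\ge0$ on $\cS^\circ$ is monotone if $T(J)\ge T(J^+)$.}
\end{definition}

Throughout the paper $\eta$ is admissible and $T$ is monotone. Each minimal
vertex has its own nondecreasing order parameter on $[0,1)$:
$$
q_I(x)=T(B)\quad\hbox{for}\quad \eta(B)\le x<\eta(B_I),\quad B>I .
$$
Replica equivalence means that $q_I$ does not depend on $I$. For $t\ge0$ put
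$$
\zeta_I(t)=|\{x:q_I(x)\le t\}|,\qquad s_I(t)=\int_0^1\max(q_I(x),t)\,dx .
$$
With the convention $T(I)=\infty$, the function $\zeta_I$ vanishes on $[0,T(K))$
and equals $\eta(J)$ on $[T(J^+),T(J))$ for $I\le J<K$. Moreover $s_I'=\zeta_I$,
and $s_I(t)=t$ for $t\ge T(I^+)$. For a Parisi matrix $-s_I$ is the familiar
function that gives its eigenvalues, cf. \cite{CS}.

\begin{lemma}\label{square}{\sl For a pair of type $(B;I,I')$, in the $n\to0$
limit,
$$
(Q^2)_{ab}=-\int_0^{T(B)}\bigl(s_I(t)+s_{I'}(t)\bigr)\,dt .
$$}
\end{lemma}

\pf Write $T=T(B)$ and group the terms of $\sum_cQ_{ac}Q_{cb}$ by the position
of $c$, as in \cite[Section 4]{KK3}:
\begin{align*}
(Q^2)_{ab}={}&\sum_{L>B}(\eta(L)-\eta(L_B))T(L)^2
+(\eta(B)-\eta(B_I)-\eta(B_{I'}))T^2\\
&+T\sum_{I<L<B}(\eta(L)-\eta(L_I))T(L)
+T\sum_{I'<L<B}(\eta(L)-\eta(L_{I'}))T(L).
\end{align*}
For admissible $\eta$ this is
$-\int_0^{\eta(B)}q_I^2\,dx-\eta(B)T^2-T\int_{\eta(B)}^1(q_I+q_{I'})\,dx$.
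It remains to note that $q_I=q_{I'}$ on $[0,\eta(B))$ and that, by Fubini's
theorem,
\begin{equation}\label{ints}
2\int_0^Ts_I\,dt=\int_0^{\eta(B)}q_I^2\,dx+\eta(B)T^2+2T\int_{\eta(B)}^1q_I\,dx .
\end{equation}
\epf

\section{Replica symmetry breaking equation}

The truncated free energy is
$F=a_2\,{\rm tr}\,Q^2+a_3\,{\rm tr}\,Q^3+a_4\sum_{ab}Q_{ab}^4$, with positive
coefficients. Put
$$
\tau=\frac{a_2}{3a_3},\qquad y=\frac{4a_4}{3a_3},\qquad g(t)=\tau+\frac32yt^2,
$$
$$
u_I=s_I-g,\qquad U_I(t)=\int_0^tu_I .
$$
We assume $6y\tau<1$, which holds near the transition. Let $q_*<1/(3y)$ be the
smaller root of $g(t)=t$. The function $t-g(t)$ increases on $[0,1/(3y)]$.

By Lemma \ref{square},
$$
2a_2Q_{ab}+3a_3(Q^2)_{ab}+4a_4Q_{ab}^3=-3a_3\bigl(U_I+U_{I'}\bigr)(T(B)).
$$
So {\it the saddle point equation} $\partial F/\partial Q_{ab}=0$ is equivalent to
\begin{equation}\label{SP}
U_I(T(B))=0\qquad\hbox{for all }I<B .
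\end{equation}

In \cite{KK3} the free energy is varied only over the values $T=T(B)$. With
$\Delta f(B)=f(B)-\sum_{J^+=B}f(J)$, the result is
\begin{align}
&(2a_2T+4a_4T^3)\Delta\nu^2(B)
+3a_3\Bigl[\bigl(3\nu(B)\Delta\nu^2(B)-2\Delta\nu^3(B)\bigr)T^2\nonumber\\
&\qquad+2T\sum_{L\in\cS^\circ,\,L<B}(\nu(B)-\nu(B_L))T(L)\Delta\nu^2(L)\nonumber\\
&\qquad+\Delta\nu^2(B)\sum_{L>B}(\nu(L)-\nu(L_B))T(L)^2\Bigr]=0 .\label{KKeq}
\end{align}
Every monomial here is a product of measures of nested balls. The $n\to0$ limit,
as applied in \cite[Sections 5, 8]{KK3}, keeps one factor $\nu$ of the smallest
ball and replaces all other factors by $\eta$. Introduce the weights
$$
w(J)=\nu(J)(\eta(J)-\eta(J^+))>0,\qquad \sum_{J\ne K}w(J)=1 .
$$

\begin{lemma}\label{average}{\sl In the $n\to0$ limit (\ref{KKeq}) becomes the
RSB equation
\begin{equation}\label{RSB}
r(B):=\frac{\sum_{J^+=B}w(J)\langle U_I(T(B))\rangle_J}{\sum_{J^+=B}w(J)}=0 .
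\end{equation}
In particular, a solution of (\ref{SP}) solves (\ref{RSB}) for every measure
$\nu$.}
\end{lemma}

\pf Let $J$ run over the children of $B$. Then $\Delta\nu^2(B)$ goes to
$-\sum_Jw(J)$. The three terms in the square brackets go to
$$
\sum_Jw(J)(2\eta(J)-\eta(B))T^2,\quad
2T\sum_Jw(J)\Bigl\langle\int_{\eta(J)}^1q_I\Bigr\rangle_J,\quad
\sum_Jw(J)\int_0^{\eta(B)}q_I^2 .
$$
Since $q_I=T$ on $[\eta(B),\eta(J))$ for $I\le J$, formula (\ref{ints}) shows
that their sum is $2\sum_Jw(J)\langle\int_0^Ts_I\rangle_J$. Hence the left side
of (\ref{KKeq}) goes to $6a_3\sum_Jw(J)\langle U_I(T)\rangle_J$.
\epf

We also need the second variation in the replicon directions. Take four blocks
of type $J$ inside one block of type $J^+$, with indicator vectors
$e_1,\dots,e_4$. Put $\phi=e_1-e_2$, $\psi=e_3-e_4$ and
$R=\phi\psi^{\top}+\psi\phi^{\top}$.

\begin{lemma}{\sl In the $n\to0$ limit the second derivative of $F$ along $R$,
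divided by ${\rm tr}\,R^2$, equals $-3a_3\lambda(J)$, where
\begin{equation}\label{replicon}
\lambda(J)=2\langle u_I(T(J^+))\rangle_J .
\end{equation}}
\end{lemma}

\pf Let $T=T(J^+)$. Since $R^2=|\psi|^2\phi\phi^\top+|\phi|^2\psi\psi^\top$, the
ratio is $2a_2+12a_4T^2+6a_3\,\phi^\top Q\phi/|\phi|^2$. The last quotient is
the mean row sum inside a block of type $J$, minus $\eta(J)T$. In the limit it
equals $-\langle\int_{\eta(J)}^1q_I\rangle_J-\eta(J)T=-\langle s_I(T)\rangle_J$.
\epf

Stability in the sense of de Almeida and Thouless \cite{AT} therefore requires
$\lambda(J)\ge0$ for all $J\ne K$.

\section{Non--constant RSB solutions}

For $J\in\cS^\circ\setminus\{K\}$ put $d(J)=T(J)-T(J^+)$.

\begin{theorem}\label{all}{\sl Let $T(K)>0$ and let all $d(J)$ be positive.
Define $\ell$ on $\cS^\circ$ by
\begin{equation}\label{ell}
\ell(K)=2T(K)^2,\qquad \ell(J)+\ell(J^+)=d(J)^2 .
\end{equation}
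Then (\ref{SP}) holds if and only if
\begin{equation}\label{eta}
\eta(J)=\frac{3y}2\bigl(T(J)+T(J^+)\bigr)+\frac{y(\ell(J^+)-\ell(J))}{2d(J)}
\end{equation}
for all $J\in\cS^\circ\setminus\{K\}$, and
\begin{equation}\label{end}
2T(B)-3yT(B)^2+y\ell(B)=2\tau
\end{equation}
for every parent $B$ of a minimal vertex. In this case
$\lambda(J)=-y\ell(J^+)$.}
\end{theorem}

\pf Fix $I$, and put $\ell_I(B)=-2u_I(T(B))/y$ for $B>I$. The function $s_I$ is
constant on $[0,T(K)]$ and linear on each $[T(J^+),T(J)]$, $I<J<K$. So $u_I$ is
quadratic on these intervals, with second derivative $-3y$, and
$$
\int_0^{T(K)}u_I=\frac y2\,T(K)\bigl(2T(K)^2-\ell_I(K)\bigr),
$$
$$
\int_{T(J^+)}^{T(J)}u_I=\frac y4\,d(J)\bigl(d(J)^2-\ell_I(J)-\ell_I(J^+)\bigr).
$$
Equation (\ref{SP}) says that all these integrals vanish. This means
$\ell_I=\ell$, that is,
$$
s_I(T(B))=g(T(B))-\frac y2\ell(B)\qquad\hbox{for all }B>I .
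$$
The function $s_I$ has slope $\eta(J)$ on $[T(J^+),T(J)]$, and
$s_I(T(I^+))=T(I^+)$. Hence the displayed equalities are equivalent to
(\ref{eta}) along the path from $K$ to $I$, together with (\ref{end}) at
$B=I^+$. The value of $\lambda$ follows from (\ref{replicon}).
\epf

Call a vertex of $\cS^\circ$ terminal if all its children are minimal.

\begin{theorem}\label{exist}{\sl Suppose that every parent of a minimal vertex
is terminal and that $K$ is not. Choose arbitrary numbers $\ell(B)>0$ at the
non--terminal vertices of $\cS^\circ$, and define $T$ there by
\begin{equation}\label{rec}
T(K)=\sqrt{\ell(K)/2},\qquad T(J)=T(J^+)+\sqrt{\ell(J)+\ell(J^+)} .
\end{equation}
Assume that $T(B^+)+\sqrt{\ell(B^+)}<q_*$ for all terminal $B$, which is true
if the chosen numbers are small.

Then $\ell$ has a unique positive extension to the terminal vertices such that
(\ref{rec}) and (\ref{end}) hold and $T<q_*$. Formula (\ref{eta}) defines an
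admissible $\eta$, and the pair $(T,\eta)$ solves (\ref{SP}) and (\ref{RSB}) for
every measure $\nu$.}
\end{theorem}

\pf For terminal $B$, consider $T=T(B^+)+\sqrt{\ell(B^+)+\ell}$ as a function of
$\ell\ge0$. Equation (\ref{end}) reads $2(T-g(T))+y\ell=0$. Its left side is
negative at $\ell=0$, increases while $T\le q_*$, and is positive when $T=q_*$.
This gives the extension.

Since $\ell>0$, we have $|\ell(J^+)-\ell(J)|<d(J)^2$. Therefore (\ref{eta})
implies
$$
0<3yT(J^+)<\eta(J)<3yT(J)<1 ,
$$
so $\eta$ is admissible. Now apply Theorem \ref{all} and Lemma \ref{average}.
\epf

\rem If two non--terminal children of one vertex receive different values of
$\ell$, the functions $q_I$ below them are different, and replica equivalence
fails. For constant $\ell$ the steps $d(J)$ are equal, and
$\lambda=-yd^2/2$. With the SK value $y=2/3$ this agrees with the finite--step
solutions and their instability found near the transition by Jani\v s and
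Kl\'\i\v c \cite{JK}.

\section{The stable RSB solution}

In Theorem \ref{exist} the sizes $\eta$ are found together with $T$. We now
let $\eta$ be prescribed and consider the RSB equation (\ref{RSB}), without
imposing (\ref{SP}). In \cite{KK2}, \cite{KK3} the steps of $\eta$ are
infinitesimal, and infinitesimal errors are neglected. The next definition makes
this quantitative and includes stability.

\begin{definition}{\sl A monotone $T\le1/(3y)$ is an $\varepsilon$--solution if
$|r(B)|\le\varepsilon$ for all $B\in\cS^\circ$ and $\lambda(J)\ge-\varepsilon$
for all $J\ne K$.}
\end{definition}

The Parisi function $q^*(x)=\min(x/(3y),q_*)$ has distribution function
$\zeta_*(t)=3yt$ for $t<q_*$ and $\zeta_*(t)=1$ for $t\ge q_*$. The function
$s_*(t)=\int_0^1\max(q^*(x),t)dx$ equals $g(t)$ for $t\le q_*$ and $t$ for
$t\ge q_*$.

\begin{theorem}\label{stable}{\sl There is a constant $C$, depending only on
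$\tau$ and $y$, such that the following holds for all $\cS$, $\nu$ and $\eta$.

1) If all the steps $\eta(J)-\eta(J^+)$ are at most $\delta$, then
$T(B)=q^*(\eta(B))$ is a $C\delta$--solution.

2) Every $\varepsilon$--solution satisfies
$$
\Bigl\langle\int_0^\infty(\zeta_I-\zeta_*)^2dt\Bigr\rangle_K
\le C(\sqrt\varepsilon+\varepsilon).
$$
In particular, every exact monotone solution $T\le1/(3y)$ of (\ref{RSB}) on a
finite tree is unstable.}
\end{theorem}

\pf 1) We have $|q_I-q^*|\le\delta/(3y)$. Hence $|u_I|=|s_I-s_*|\le\delta/(3y)$
on $[0,q_*]$, which bounds both $r$ and $\lambda$.

2) Put $D_I=s_I-s_*$ and $D=\langle D_I\rangle_K$. Then
$D_I'=\zeta_I-\zeta_*$, $D_I=u_I$ on $[0,q_*]$, $D_I\ge0$ on $[q_*,\infty)$, and
$D_I=0$ on $[1/(3y),\infty)$. We will use the identity
\begin{equation}\label{atoms}
\Bigl\langle\int f_I\,d\zeta_I\Bigr\rangle_K
=\sum_{J\ne K}w(J)\langle f_I(T(J^+))\rangle_J .
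\end{equation}

{\it Step 1: $D\ge-\varepsilon/2$ on $[0,q_*]$.} The number
$\langle u_I(T(B))\rangle_B$ is an average of $\lambda/2$ over the children of
$B$, so it is at least $-\varepsilon/2$. If $t<T(K)$, then
$u_I(t)\ge u_I(T(K))$ and the claim follows. Otherwise the balls $J$ with
$T(J^+)\le t<T(J)$ form a partition of $K$. For non--minimal $J$, the function
$\langle u_I\rangle_J$ is concave on $[T(J^+),T(J)]$ and is at least
$-\varepsilon/2$ at both ends. For minimal $J$, the function $u_J(t)=t-g(t)$
increases on $[T(J^+),q_*]$, starting from $\lambda(J)/2$. Averaging over the
partition gives the claim.

{\it Step 2: an upper bound on the mean of $D$.} By (\ref{atoms}) and
$|r|\le\varepsilon$,
$$
\Bigl\langle\int_0^\infty u_I(1-\zeta_I)\,dt\Bigr\rangle_K
=\Bigl\langle\int U_I\,d\zeta_I\Bigr\rangle_K\le\varepsilon .
$$
Since $s_*\ge g$ on $[0,1/(3y)]$, we have $u_I\ge D_I$ wherever $\zeta_I<1$. Also
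$$
\int_0^\infty D_I(1-\zeta_I)\,dt=\int_0^\infty D_I(1-\zeta_*)\,dt+\frac12D_I(0)^2 .
$$
Therefore $\int_0^{q_*}D(t)(1-3yt)\,dt\le\varepsilon$. By Step 1 the function
$D+\varepsilon/2$ is nonnegative on $[0,q_*]$, and $1-3yt\ge1-3yq_*>0$ there. So
its integral is $O(\varepsilon)$. It is 1--Lipschitz, hence its maximum $H$ on
$[0,q_*]$ obeys $H\min(H,q_*/2)=O(\varepsilon)$. This gives
$H\le C(\sqrt\varepsilon+\varepsilon)$.

{\it Step 3.} Integration by parts gives
$$
\int_0^\infty(\zeta_I-\zeta_*)^2dt=\int D_I\,d\zeta_*-\int D_I\,d\zeta_I .
$$
The average of the first term is at most $H-\varepsilon/2$. By (\ref{atoms}) and
(\ref{replicon}), $\langle\int D_I\,d\zeta_I\rangle_K\ge-\varepsilon/2$. The
average of the left side is thus at most $H$.

Finally, $\varepsilon=0$ is impossible, because $\zeta_I$ is a step function and
$\zeta_*$ is not.
\epf

\section{Saddle point equation at arbitrary temperature}

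We now drop the truncation. Consider the Ising mixed $p$--spin model with
covariance $\xi(q)=\sum_{p\ge2}\beta_p^2q^p\not\equiv0$, where
$\sum 2^p\beta_p^2<\infty$, in the field $h$. The temperature is absorbed in
$\xi$ and $h$, and the SK model has $\xi(q)=\beta^2q^2/2$. The replica saddle
point equation \cite{MPV} is
\begin{equation}\label{spins}
Q_{ab}=\frac{\sum_\sigma\sigma_a\sigma_b\,e^{{\cal H}(\sigma)}}
{\sum_\sigma e^{{\cal H}(\sigma)}},\qquad
{\cal H}(\sigma)=\sum_{c<e}\xi'(Q_{ce})\sigma_c\sigma_e+h\sum_c\sigma_c ,
\end{equation}
where $\sigma\in\{\pm1\}^n$.

Let $T<1$. Put $v(B)=\xi'(T(B))$, $v(K^+)=0$ and $\kappa(B)=v(B)-v(B^+)\ge0$.
Let $G$ be a standard Gaussian variable. Starting from $f_I(z)=\log\cosh z$,
define for $B\in\cS^\circ$
\begin{equation}\label{recur}
\varphi_B=\sum_{J^+=B}\frac{\nu(J)}{\nu(B)}f_J,\qquad
f_B(z)=\frac1{\eta(B)}\log\E\,e^{\eta(B)\varphi_B(z+\sqrt{\kappa(B)}G)},
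\end{equation}
and the Markov kernels
$$
P_B\psi(z)=\E\Bigl[\psi(z+\sqrt{\kappa(B)}G)\,
e^{\eta(B)(\varphi_B(z+\sqrt{\kappa(B)}G)-f_B(z))}\Bigr].
$$
For $\eta(K)=0$ the kernel $P_K$ is Gaussian and $f_K=P_K\varphi_K$. All these
functions are even and 1--Lipschitz. Differentiation gives
\begin{equation}\label{deriv}
f_B'=P_B\varphi_B',\qquad f_B''\ge P_B\varphi_B''>0 .
\end{equation}
For the path $K>\dots>B>B_1>\dots>B_k>I$, in which no vertex is omitted, put
$$
\pi_B=\delta_hP_K\cdots P_B,\qquad m_{I,B}=P_{B_1}\cdots P_{B_k}\tanh .
$$
The functions $m_{I,B}$ are odd and continuous. If $T(B)>0$, then at least one
of the variances $\kappa(K),\dots,\kappa(B)$ is positive, so the probability
measure $\pi_B$ has a strictly positive density.

\begin{lemma}{\sl For the matrices of Section 2, equation (\ref{spins}) takes the
form
\begin{equation}\label{exact}
T(B)=\int m_{I,B}(z)\,m_{I',B}(z)\,\pi_B(dz)\qquad\hbox{for all }I,I'<B .
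\end{equation}}
\end{lemma}

\pf Attach to each block of type $B\in\cS^\circ$ an independent centered
Gaussian variable of variance $\kappa(B)$. The field of a block is $h$ plus the
sum of the variables of all blocks containing it, itself included. Let $z_a$ be
the field of the smallest non--minimal block containing $a$. Then
${\rm Cov}(z_a,z_b)=\xi'(Q_{ab})$ for $a\ne b$, so $e^{\cal H}$ is proportional
to $\E\exp\sum_az_a\sigma_a$.

Sum over the spins. We have $N(J)\eta(J)=\eta(B)\nu(J)/\nu(B)$ for the children
$J$ of $B$. Hence, up to a constant factor, $e^{\eta(B)f_B(z)}$ is the partition
function of a block of type $B$ when the enclosing block has field $z$. Under
the resulting Gibbs measure the fields form a Markov chain along the tree of
blocks, with kernels $P_B$. Given the fields, the spins are independent with
means $\tanh z_a$.

The smallest block containing $a$ and $b$ has a field $z$ with law $\pi_B$. Given
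$z$, the spins $\sigma_a$ and $\sigma_b$ are independent, with means
$m_{I,B}(z)$ and $m_{I',B}(z)$.
\epf

The $n\to0$ limit of (\ref{spins}) is (\ref{exact}) with admissible $\eta$.

\section{Inverse problem for the Parisi equation}

For a nondecreasing $\zeta:[0,L]\to[0,1]$ let $\Phi_\zeta$ solve the Parisi
equation
\begin{equation}\label{PDE}
\partial_v\Phi+\frac12\bigl(\partial_z^2\Phi+\zeta(v)(\partial_z\Phi)^2\bigr)=0,
\qquad \Phi(L,z)=\log\cosh z .
\end{equation}
Across an interval of length $\kappa$ on which $\zeta=\eta$, the solution is
given by the second formula in (\ref{recur}). The map $\zeta\mapsto\Phi_\zeta$ is
Lipschitz from $L^1$ to the uniform norm \cite{Gue}.

Put $c(x)=|\{v:\zeta(v)<x\}|$ for $x\in(0,1)$. Let $(X_{ij})$ be the
Bolthausen--Sznitman array described in the Appendix, and let
$$
Y_k=\sum_{1\le i<j\le k}c(X_{ij}),\qquad
M_k=e^{2k(L-\int\zeta)}\,\E\,e^{4Y_k}.
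$$

\begin{lemma}\label{moments}{\sl For all $N\ge1$ and all real $z$,
$$
\Bigl|\Phi_\zeta(0,z)-z+\log2-\frac12\int\zeta
-\sum_{k=1}^N\frac{(-1)^{k-1}}kM_ke^{-2kz}\Bigr|\le M_{N+1}e^{-2(N+1)z}.
$$}
\end{lemma}

\pf Let first $\zeta$ be a step function with values in $(0,1)$. Use the cascade
weights $p_\alpha$ and the Gaussian field $G_\alpha$ of the Appendix. By (A3),
$$
\Phi_\zeta(0,z)=z-\log2+\frac12\int\zeta+\E\log(1+We^{-2z}),\qquad
W=\frac{\sum p_\alpha e^{-G_\alpha}}{\sum p_\alpha e^{G_\alpha}} .
$$
By (A4), $W$ has the law of $\sum p_\alpha\exp(-2G_\alpha-2\int\zeta)$. Expand
the $k$--th power of this sum and integrate over the field. By (A2) the
covariances of the field at $k$ sampled points are $c(X_{ij})$, and the variances
are $L$. This gives $\E W^k=M_k$. The claim follows from
$$
\Bigl|\log(1+a)-\sum_{k=1}^N(-1)^{k-1}a^k/k\Bigr|\le a^{N+1},\qquad a\ge0 .
$$
A general $\zeta$ is an $L^1$ limit of such step functions. The corresponding
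functions $c$ are bounded by $L$ and converge in $L^1(0,1)$, and each $X_{ij}$ is
uniform. So all $M_k$ converge, and the inequality passes to the limit.
\epf

Call $\zeta$ piecewise analytic if $[0,L]$ splits into finitely many intervals,
inside each of which $\zeta$ agrees with a function analytic on the closed
interval. Step functions are included.

\begin{theorem}\label{inverse}{\sl Let $\zeta,\tilde\zeta:[0,L]\to[0,1]$ be
nondecreasing and piecewise analytic. If
$\Phi_\zeta(0,z)-\Phi_{\tilde\zeta}(0,z)$ does not depend on $z$, then
$\zeta=\tilde\zeta$ almost everywhere.}
\end{theorem}

\pf Tildes mark the objects built from $\tilde\zeta$. Letting $z\to+\infty$ in
Lemma \ref{moments}, we get $M_k=\tilde M_k$ for all $k$. The case $k=1$ gives
$\int\zeta=\int\tilde\zeta$. Hence
\begin{equation}\label{equal}
\E\,e^{4Y_k}=\E\,e^{4\tilde Y_k}\qquad\hbox{for all }k .
\end{equation}

Suppose that the two functions differ. Exchanging them if necessary, we find by
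analyticity $v_0<v_2$ such that $\zeta<\tilde\zeta$ on $(v_0,v_2)$ and
$\zeta=\tilde\zeta$ almost everywhere on $(v_2,L)$. Fix $v_1\in(v_0,v_2)$. Since
$\max(c(x),v)=v+|\{v'>v:\zeta(v')<x\}|$, we have
\begin{equation}\label{order}
\tilde c\le\max(c,v_0),
\end{equation}
$$
\int_0^1\bigl(\max(c,v_1)-\max(\tilde c,v_1)\bigr)dx
=\int_{v_1}^L(\tilde\zeta-\zeta)\,dv>0 .
$$
So there are $\gamma>0$ and a set $A\subset(0,1)$ of measure $|A|>0$ on which
$c\ge\max(\tilde c,v_1)+\gamma$. Put $\bar v=|\{\zeta<1\}|\ge v_2$. Then
$c\le\bar v$, and $\tilde c\le\bar v$ by (\ref{order}). Write
$\Lambda_k=\binom{k-1}2\bar v$. We estimate the negative and positive parts of
$e^{4Y_k}-e^{4\tilde Y_k}$.

{\it The negative part.} If $\tilde Y_k>Y_k$, then
$\tilde c(X_{ij})>c(X_{ij})$ for some pair. By (\ref{order}),
$\tilde c(X_{ij})\le v_0$. For every other index $l$, ultrametricity shows that
one of $X_{il}$, $X_{jl}$ is at most $X_{ij}$. Thus at least $k-1$ terms of
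$\tilde Y_k$ are at most $v_0$, and
\begin{equation}\label{loss}
\E\bigl(e^{4\tilde Y_k}-e^{4Y_k}\bigr)_+\le e^{4\Lambda_k+4(k-1)v_0}.
\end{equation}

{\it The positive part.} Let $k$ be large and put $x_k=\zeta(\bar v-k^{-2})$.
Immediately to the left of $\bar v$ the function $1-\zeta$ is positive, and it
vanishes at $\bar v$ to a finite order at most. So $1-x_k\ge k^{-\mu}$ for some
$\mu$ independent of $k$. Consider the event
$$
\Omega_k=\{X_{ij}>x_k\hbox{ for all }i<j<k,\ \hbox{and }X_{1k}\in A\}.
$$
Suppose that all pairs among the first $j$ indices exceed $x_k$. By (A1), the
conditional probability that $X_{1,j+1}>x_k$ is $1-x_k/j$, and then all pairs
among the first $j+1$ indices exceed $x_k$. Using (A1) once more for $X_{1k}$,
we get
$$
{\mathbb P}(\Omega_k)\ge\frac{|A|}{k-1}\prod_{j=1}^{k-2}\Bigl(1-\frac{x_k}j\Bigr)
\ge\frac{|A|(1-x_k)}{(k-1)(k-2)}\ge|A|\,k^{-\mu-2}.
$$
On $\Omega_k$ we have $c(X_{ij})\ge\bar v-k^{-2}\ge v_1$ for $i<j<k$. We also have
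$c(X_{1k})\ge v_1$, and therefore $c(X_{ik})\ge v_1$ for all $i<k$ by
ultrametricity. Hence
$$
Y_k\ge\Lambda_k-\frac12+(k-1)v_1 .
$$
All terms of $Y_k$ exceed $v_0$. By (\ref{order}) each is at least the
corresponding term of $\tilde Y_k$, and for the pair $(1,k)$ the excess is at
least $\gamma$. So $Y_k\ge\tilde Y_k+\gamma$ on $\Omega_k$, and
\begin{equation}\label{gain}
\E\bigl(e^{4Y_k}-e^{4\tilde Y_k}\bigr)_+\ge
|A|\,k^{-\mu-2}(1-e^{-4\gamma})\,e^{4\Lambda_k-2+4(k-1)v_1}.
\end{equation}

Since $v_1>v_0$, the bound (\ref{gain}) exceeds (\ref{loss}) for large $k$. This
contradicts (\ref{equal}).
\epf

\section{Classification of RSB solutions}

Let $L=\xi'(1)$. From now on $\zeta_I$ is regarded as a function of
$v=\xi'(t)\in[0,L]$, and $\Phi_I$ is the corresponding solution of (\ref{PDE}).
We say that $q_I$ is {\it Parisi stationary} if
\begin{equation}\label{Parisi}
\E\bigl(\partial_z\Phi_I(v,Z_v)\bigr)^2=t,\qquad v=\xi'(t),
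\end{equation}
for each value $t$ of $q_I$. Here $Z_0=h$ and
$dZ_v=\zeta_I(v)\,\partial_z\Phi_I(v,Z_v)\,dv+dW_v$, with $W$ a Brownian motion.
These are the usual equations of the Parisi scheme with fixed block sizes, that
is, (\ref{exact}) for a chain. Call a vertex $J$ {\it homogeneous} if $q_I$ is
the same for all $I\le J$.

\begin{theorem}\label{main}{\sl Let $\xi$, $h$, the tree $\cS$, the measure $\nu$
and the admissible function $\eta$ be arbitrary, and let $T<1$ be monotone.

1) If $T(K)>0$, then $T$ solves (\ref{exact}) if and only if all the $q_I$
coincide and are Parisi stationary.

2) If $T(K)=0$, then $T$ solves (\ref{exact}) if and only if $h=0$, every
$B\in\cS^\circ$ with $T(B)>0$ is homogeneous, and all the $q_I$ are Parisi
stationary. The matrix is then a direct sum of Parisi matrices.

In particular, the set of solutions does not depend on $\nu$.}
\end{theorem}

\pf Write $\simeq$ for equality up to an additive constant. We first show that
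for homogeneous $J\ne K$ and $I\le J$,
\begin{equation}\label{hom}
f_J\simeq\Phi_I(v(J^+),\cdot),\qquad m_{I,J^+}=f_J' .
\end{equation}
For minimal $J$ this holds because $\zeta_I=1$ on $[v(I^+),L]$, where
$\Phi_I\simeq\log\cosh$. Let $J$ be non--minimal, and suppose that (\ref{hom})
holds for its children. They all have the same $\Phi_I$, so
$\varphi_J\simeq\Phi_I(v(J),\cdot)$ and $m_{I,J}=\varphi_J'$. Since
$\zeta_I=\eta(J)$ on $[v(J^+),v(J))$, formulas (\ref{recur}) and (\ref{deriv})
give (\ref{hom}) for $J$.

Now let $T$ solve (\ref{exact}). We prove, by induction from the bottom of the
tree, that every $B\in\cS^\circ$ with $T(B)>0$ is homogeneous. Each child of $B$
is minimal or has positive $T$, so it is homogeneous. Let $I,I'<B$. Applying
(\ref{exact}) to the pairs $(I,I)$, $(I',I')$ and $(I,I')$, we obtain
$$
\int(m_{I,B}-m_{I',B})^2\,d\pi_B=T(B)+T(B)-2T(B)=0 .
$$
The measure $\pi_B$ has a positive density, so $m_{I,B}=m_{I',B}$ on the whole
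line. By (\ref{hom}), $\Phi_I(v(B),\cdot)\simeq\Phi_{I'}(v(B),\cdot)$. Theorem
\ref{inverse}, applied on the interval $[v(B),L]$, shows that
$\zeta_I=\zeta_{I'}$ there. On $[0,v(B))$ the two functions agree by definition.
Hence $q_I=q_{I'}$.

Suppose next that all vertices with $T>0$ are homogeneous, and let $T(B)>0$,
$I<B$. Each kernel in $\pi_B$ either has zero variance, and is the identity, or
belongs to a homogeneous vertex. In the second case it is the transition kernel
of $Z$ across the corresponding interval. So $\pi_B$ is the law of $Z_{v(B)}$,
while $m_{I,B}=\partial_z\Phi_I(v(B),\cdot)$ by (\ref{hom}). Thus (\ref{exact})
at $B$ is (\ref{Parisi}) at $t=T(B)$. This proves 1).

It remains to consider the vertices with $T(B)=0$, for which $\pi_B=\delta_h$.
Fix $I$ and take the lowest such $B$ above $I$. Its child $J=B_I$ is homogeneous,
and (\ref{exact}) gives $f_J'(h)=0$. The function $f_J$ is even and strictly
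convex, so $h=0$. Conversely, if $h=0$, then (\ref{exact}) at all vertices with
$T(B)=0$, and (\ref{Parisi}) at $t=0$, hold because $m_{I,B}$ and
$\partial_z\Phi_I$ are odd. This proves 2).
\epf

\rem In the truncated equation (\ref{SP}), the part of the path below $B$ enters
through the single number $s_I(T(B))$, which many different paths can share. In
(\ref{exact}) it enters through the function $m_{I,B}$, which determines the
path. The branch dependent saddle points of Theorem \ref{exist} are therefore
produced by the truncation. They have no branch dependent counterpart in the
full model, however close the temperature is to the critical one.

\bigskip

The same conclusion holds when replica symmetry is broken continuously between
the branchings. Put $v(I)=L$ and $\varphi_I=\log\cosh$. Assign to each $I$ a
nondecreasing piecewise analytic $\zeta_I:[0,L]\to[0,1]$, such that
$\zeta_I=\zeta_{I'}$ on $[0,v(B))$ whenever $I,I'<B$. For every vertex $J$, solve
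the equation in (\ref{PDE}) on $[v(J^+),v(J)]$ with coefficient $\zeta_I$,
$I\le J$, and final value $\varphi_J$. Let $f_J$ be the solution at time
$v(J^+)$, and let $P_J$ be the transition kernel of the associated diffusion
across this interval. Define $\varphi_B$ and $\pi_B$ as before, and put
$m_{I,B}=P_{B_I}\cdots P_I\tanh$. For $\zeta_I=\eta(J)$ on $[v(J^+),v(J))$ we
recover Section 6.

\begin{theorem}{\sl In this ansatz, if $T(K)>0$ and (\ref{exact}) holds at all
$B\in\cS^\circ$, then all the functions $\zeta_I$ coincide almost everywhere.}
\end{theorem}

\pf The process $\partial_z\Phi_I(v,Z_v)$ is a martingale \cite{AC}, \cite{JT}.
This gives $P_J\varphi_J'=f_J'$ for homogeneous $J$, and hence (\ref{hom}). The
drift of the diffusion is bounded by 1, so $\pi_B$ is equivalent to Lebesgue
measure by Girsanov's theorem. The induction in the proof of Theorem \ref{main}
now applies unchanged, since Theorem \ref{inverse} covers piecewise analytic
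functions.
\epf

\rem Our results do not cover non--monotone $T$. In the untruncated model they
also do not cover infinitely many branchings, or order parameters that are not
piecewise analytic.

\section{Appendix: Ruelle cascades}

The following facts are due to Ruelle \cite{Ru} and to Bolthausen and Sznitman
\cite{BS}; see also \cite[Chapter 2 and Theorem 4.4]{Pan}. Let
$X_{ij}=e^{-\tau_{ij}}$, where $\tau_{ij}$ is the time at which $i\ne j$ merge in
the Bolthausen--Sznitman coalescent.

\medskip

(A1) Each $X_{ij}$ is uniform on $(0,1)$, and $X_{ij}\ge\min(X_{il},X_{jl})$. The
Ghirlanda--Guerra identities hold: given $(X_{ij})_{i<j<k}$, the law of $X_{1k}$
is
$$
\frac1{k-1}\Bigl({\rm Leb}+\sum_{j=2}^{k-1}\delta_{X_{1j}}\Bigr).
$$

Let $\zeta$ take the values $0<x_1<\dots<x_r<1$ on consecutive intervals of
lengths $\kappa_1,\dots,\kappa_r$, with $\sum\kappa_l=L$. Let $p_\alpha$,
$\alpha\in{\mathbb N}^r$, be the weights of the Ruelle cascade with parameters
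$x_1,\dots,x_r$. Let
$G_\alpha=\sum_l\sqrt{\kappa_l}\,g_{\alpha_1\dots\alpha_l}$, where the $g$'s are
standard Gaussian variables, independent of each other and of the weights.

\medskip

(A2) Sample $\alpha^1,\alpha^2,\dots$ independently from the weights, and average
over the cascade. The lengths of the common initial segments of $\alpha^i$ and
$\alpha^j$ have the same joint law as the numbers $\#\{l:x_l<X_{ij}\}$.

\medskip

(A3) One has
$$
\Phi_\zeta(0,z)=\E\log\sum_\alpha p_\alpha\cosh(z+G_\alpha),\qquad
\E\log\sum_\alpha p_\alpha e^{G_\alpha}=\frac12\sum_lx_l\kappa_l .
$$

(A4) Up to a relabelling of the indices, the family
$\bigl(p_\alpha e^{G_\alpha}/\sum_{\alpha'} p_{\alpha'} e^{G_{\alpha'}},\,G_\alpha\bigr)$
has the same law as $\bigl(p_\alpha,\,G_\alpha+\sum_lx_l\kappa_l\bigr)$.

\end{document}
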